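\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{fact}[thm]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sK}{\mathcal{K}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\sO}{\mathcal{O}}
\newcommand{\sJ}{\mathcal{J}}

\begin{document}

\title{Borel Hamilton Decompositions of Abelian Group Actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Schreier graphs of free Borel actions of $\Z^n$, $n\geq 2$, with respect to arbitrary finite generating sets. We show that if such a graph has degree $2d$, then for every $m\leq d$ its edges can be partitioned into $m$ Borel linings and $2(d-m)$ Borel perfect matchings. In particular, the graph has a Borel decomposition into Hamiltonian double rays. This strengthens the matching and lining theorems of Gao, Jackson, Krohne and Seward, and it answers, for torsion-free groups, a question of Georgakopoulos and Lehner on invariant random Hamilton decompositions. The same conclusion holds for every finitely generated abelian group of rank at least $2$, provided that no generator has small finite order. With no condition on the generators we obtain two edge-disjoint Borel linings.
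\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Borel combinatorics asks which constructions of graph theory can be carried out by Borel rules; see \cite{KM} for a survey. This paper is about spanning paths and matchings in the graphs that come from actions of abelian groups.

Let $\Gamma$ be a finitely generated abelian group. A \emph{generating set} $S$ will always be finite, with $S=-S$ and $0\notin S$. We write a free Borel action of $\Gamma$ on a Polish space $X$ as $(x,g)\mapsto x+g$. Its \emph{Schreier graph} $G$ has vertex set $X$ and edges $\{x,x+s\}$ for $s\in S$, so that each orbit carries a copy of the Cayley graph. The basic example is the shift on the free part $F(2^\Gamma)$ of $2^\Gamma$. A \emph{perfect matching} is a spanning $1$-regular subgraph of $G$. A \emph{lining} is a spanning $2$-regular subgraph that is connected on each orbit. Thus a lining restricts to a Hamiltonian double ray on every orbit.

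For $\Z^n$ with its standard generators, $n\geq2$, Gao, Jackson, Krohne and Seward \cite{GJKS} proved that $F(2^{\Z^n})$ has Borel chromatic number $3$, that every free Borel action has a Borel perfect matching, and that for $n=2$ it has a Borel lining. The first result is exact. The second has been strengthened to a partition of all the edges into Borel perfect matchings \cite{BHT,CU,GR,We}, and Weilacher \cite{We} obtained this for every generating set of every abelian group of rank at least $2$. The third was extended to all $n\geq 2$ by Chandgotia and Unger \cite{CU}, who construct one directed lining, again for the standard generators. We show that for any generating set the whole graph can be divided into linings, or into linings and matchings in any proportion.

\begin{thm}\label{thm:main1}
Let $n\geq 2$, let $S$ be a generating set of $\Z^n$ with $|S|=2d$, and let $0\leq m\leq d$. For every free Borel action of $\Z^n$ on a Polish space, the edges of the Schreier graph can be partitioned into $m$ Borel linings and $2(d-m)$ Borel perfect matchings.
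\end{thm}

The case $m=0$ is Weilacher's theorem for $\Z^n$. As far as we know, every case $m\geq1$ is new, even for the square grid.

The case $m=d$ is a Borel analogue of Alspach's conjecture \cite{Al} that connected Cayley graphs of finite abelian groups of even degree decompose into Hamilton cycles. With no definability requirement, Erde, Lehner and Pitz \cite{ELP} decomposed the Cayley graph of an abelian group of rank at least $2$ into Hamiltonian double rays, assuming that all generators have infinite order. Our proof gives a Borel version of their theorem, and it also allows generators of large finite order. We regard infinite order as exceeding every integer.

\begin{thm}\label{thm:main2}
For every $k$ there is $N\geq3$ with the following property. Let $\Gamma$ be an abelian group of rank at least $2$, with a generating set $S$ of size at most $k$. Let $2t$ be the number of elements of $S$ of order at least $N$, and let $0\leq m\leq t$. Then the Schreier graph of any free Borel action of $\Gamma$ on a Polish space contains $m$ Borel linings and $2(t-m)$ Borel perfect matchings, all pairwise edge-disjoint.
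\end{thm}

If $2t=|S|$, these subgraphs use all the edges, so Theorem~\ref{thm:main1} is a special case. Since always $t\geq2$, every Schreier graph as in Theorem~\ref{thm:main2} has two edge-disjoint Borel linings.

Georgakopoulos and Lehner \cite{GL} constructed an invariant random decomposition of the square grid into two Hamiltonian double rays. They asked whether every Cayley graph of a one-ended abelian group has an invariant random decomposition into double rays. Applying Theorem~\ref{thm:main2} to the free part of the shift on $[0,1]^\Gamma$, which has full product measure, gives the following.

\begin{cor}
In the setting of Theorem~\ref{thm:main2}, suppose that every element of $S$ has order at least $N$. Then the Cayley graph has a $\Gamma$-invariant random decomposition into Hamiltonian double rays that is a factor of i.i.d. This applies to every Cayley graph of $\Z^n$, $n\geq2$.
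\end{cor}

We do not settle the question for generators of small finite order. A positive answer there would give the linear arboricity conjecture, up to one extra forest, for all finite abelian Cayley graphs of even degree. Our linings are undirected, as in \cite{GJKS}, and this cannot be avoided in general: the two linings of the square grid on $F(2^{\Z^2})$ can never both have Borel directions.

Our method is to color each edge by its generator and then exchange colors around a Borel family of squares. Such exchanges are a standard tool for Hamilton decompositions. The plan of cutting lines into finite cycles and then merging them is used in \cite{ELP}, and cycles are merged along a one-ended tree in \cite{GL}. The difficulty is that each exchange affects two colors, so that repairing one damages another. We treat all but two of the colors in turn, at rapidly decreasing scales, and pass the damage to the last two. These two are then made independent of each other by a network of strips of width three, in which an even number of exchanges can be hidden from one of the colors.

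Section~\ref{sec:sq} introduces the exchanges. In Section~\ref{sec:dec} we adapt toast structures to subgraphs of $G$, and in Section~\ref{sec:one} we use them to treat one color. Section~\ref{sec:two} treats the last two colors, and Section~\ref{sec:proof} completes the proof of Theorem~\ref{thm:main2}. The limitations just mentioned are established in Section~\ref{sec:lim}.

\section{Squares and switchings}\label{sec:sq}

Fix $k$, $\Gamma$, $S$ and a free Borel action on $X$ as in Theorem~\ref{thm:main2}. Let $\rho$ be the path metric of the Schreier graph $G$. A ball of radius $r$ has at most $(2r+1)^k$ points. Write $S=\{\pm g_1,\dots,\pm g_d\}$ with $g_i\neq\pm g_j$ for $i\neq j$, numbered so that $\langle g_1,g_2\rangle\cong\Z^2$. An \emph{$i$-edge} is an edge $\{x,x+g_i\}$.

A Borel graph of bounded degree has a Borel proper coloring with finitely many colors and a Borel maximal independent set \cite{KST}. Whenever we choose among finitely many finite configurations, we use a fixed Borel linear order of $X$, so that the choice is Borel.

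\begin{defn}
For $i\neq j$, the \emph{$(i,j)$-square} $Q(x;i,j)$ is the $4$-cycle with vertices $x$, $x+g_i$, $x+g_i+g_j$, $x+g_j$. It \emph{involves} $i$ and $j$. A \emph{family} of squares always consists of pairwise vertex-disjoint squares. For a family $\sQ$, let $F_i(\sQ)$ be the symmetric difference of the set of all $i$-edges and the set of edges of those squares in $\sQ$ that involve $i$.
\end{defn}

Thus each $(i,j)$-square of $\sQ$ gives its two $j$-edges to color $i$ and its two $i$-edges to color $j$. The spanning subgraphs $F_1(\sQ),\dots,F_d(\sQ)$ partition the edges of $G$, and $F_i(\sQ)$ is $2$-regular if $g_i$ has order at least $3$. To \emph{toggle} a square is to add it to the family or to remove it. If the two edges of color $i$ in a square lie on different cycles of that color, toggling the square merges these cycles into one.

We say that a Borel spanning $2$-regular subgraph is \emph{even} if all its components are finite cycles of even length. It is then a union of two Borel perfect matchings. The two \emph{types} of subgraph that we aim for are linings and even subgraphs.

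\begin{defn}
A family is \emph{$r$-separated} if distinct squares in it are at distance greater than $r$. A family of $(i,j)$-squares is \emph{$L$-dense along $g_i$} if for every $x\in X$ it contains $Q(x+ug_i;i,j)$ for some $0\leq u<L$. A family $\sQ$ is \emph{$i$-connecting} if, for some $L'$ and every $j\neq i$, its $(i,j)$-squares are $L'$-dense along $g_i$.
\end{defn}

\begin{lem}\label{lem:sparse}
For every $r\geq1$ there is $L=L(r)\geq r$, depending only on $r$ and $k$, with the following property. Suppose that $g_i$ has order at least $L$, that $j\neq i$, and that $\sQ$ is an $L$-separated Borel family. Then there is a Borel family $\sP$ of $(i,j)$-squares, disjoint from $\sQ$ and $L$-dense along $g_i$, such that $\sQ\cup\sP$ is $r$-separated.
\end{lem}

\begin{proof}
Put $\beta=(2r+9)^k$, $n=2\beta^2+4\beta+1$ and $L=3n+2r+8$. Let $M$ be a Borel set that is maximal subject to containing no two points $x$, $x+ug_i$ with $0<u<n$. The windows $W_x=\{x+ug_i:0\leq u<n\}$, $x\in M$, are disjoint. By maximality, any $3n$ consecutive points of a $g_i$-orbit include a whole window. It therefore suffices to choose points $y_x\in W_x$ that are at distance greater than $r+4$ from each other and greater than $r+2$ from the squares of $\sQ$. We can then take $\sP=\{Q(y_x;i,j):x\in M\}$.

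Each translate $W_x+g$ meets at most two windows. Hence at most $2\beta$ windows come within $r+4$ of $W_x$, and the point chosen in each of them rules out at most $\beta$ points of $W_x$. At most one square of $\sQ$ comes within $r+2$ of $W_x$, and it rules out at most $4\beta$ points. So some point of $W_x$ always remains. Take a finite Borel proper coloring of the graph on $M$ that joins points whose windows are within $r+4$, and make the choices one color class at a time.
\end{proof}

\section{Decompositions with connected pieces}\label{sec:dec}

We start from the toast theorem of Gao, Jackson, Krohne and Seward. It is proved in \cite[Theorem 5.5]{MU}, and the following form is contained in \cite[Section 5]{CU}.

\begin{fact}\label{fact:toast}
Let $n\geq2$ and $q\geq1$. For every free Borel action of $\Z^n$ there is a Borel cover of the space by finite sets, each connected in the standard Schreier graph, such that the boundaries of distinct members are at distance greater than $q$.
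\end{fact}

We need a version for subgraphs of $G$ in which the pieces are made of prescribed tiles and stay connected when the smaller pieces are removed. It is a variant of the connected toasts of \cite{BKS,BPZ}. The cycle space argument in its proof is that of Tim\'ar \cite{Ti}.

Given a spanning subgraph $G'$ of $G$, let $\delta K$ be the set of edges of $G'$ with exactly one end in $K$. Given a collection $\sK$ of sets and $K\in\sK$, put
\[
K^\circ=K\setminus\bigcup\{K'\in\sK:K'\subsetneq K\}.
\]

\begin{lem}\label{lem:pieces}
Let $G'$ be a Borel spanning subgraph of $G$ in which the ends of each edge of $G$ are joined by a path of length at most $c$. Suppose that each $o\in X$ is assigned, in a Borel way, a partition of its orbit into $G'$-connected sets of diameter at most $c$, called \emph{$o$-tiles}. Then there are a Borel collection $\sK$ of finite sets and a Borel map $K\mapsto o(K)$ such that:
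\begin{enumerate}
\item each $K\in\sK$ is a union of $o(K)$-tiles;
\item any two members of $\sK$ are nested or disjoint, and every finite subset of an orbit is contained in a member;
\item $\rho(\delta K,\delta K')>1$ for distinct $K,K'\in\sK$;
\item each $K^\circ$ is nonempty and $G'$-connected.
\end{enumerate}
\end{lem}

\begin{proof}
In this proof, connectedness refers to $G'$. Since $\Gamma$ is finitely presented, every cycle of $G$ is a sum mod $2$ of cycles of bounded length. Replace each edge outside $G'$ by a path of length at most $c$ in $G'$. This gives a constant $\ell$ such that every cycle of $G'$ is a sum of cycles of $G'$ of length at most $\ell$. The same replacement shows that $G'$, like $G$, is connected and one-ended on each orbit.

Let $T$ be the torsion subgroup of $\Gamma$. The space $X/T$ carries a free Borel action of $\Gamma/T\cong\Z^n$. On each orbit the quotient map is a quasi-isometry to the standard Schreier graph, with constants depending only on $(\Gamma,S)$. Pulling back Fact~\ref{fact:toast}, we get a constant $c_1$ and, for every $q$, a Borel cover $\sT$ of $X$ by finite sets with two properties. Any two points of a member are joined within that member by steps of length at most $c_1$. The edges of $G$ leaving distinct members are at distance greater than $q$.

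For $A\in\sT$ choose $o\in A$. Let $A_1$ be the union of all $G'$-paths of length at most $cc_1$ with both ends in $A$, and let $A_2$ be the union of the $o$-tiles meeting $A_1$. Then $A_2$ is connected, contains $A$, and lies within $c_2=cc_1+c$ of $A$. Let $K$ be the union of $A_2$ and the finite components of its complement in the orbit, and put $o(K)=o$. Then $K$ is a finite union of $o$-tiles, and both $K$ and its complement in the orbit are connected. Each edge of $\delta K$ leaves $A_2$, so it is within $c_2+1$ of an edge of $G$ leaving $A$. Let $\sK$ consist of these sets $K$. Taking $q$ large, we have
\begin{equation}\label{eq:sep}
\rho(\delta K,\delta K')>\ell+1\quad\text{for distinct }K,K'\in\sK .
\end{equation}
This gives (1) and (3).

We claim that the outer ends of the edges of $\delta K$ lie in a connected set $C(K)$ that is disjoint from $K$ and lies within $\ell$ of $\delta K$. Let $y\neq y'$ be two outer ends. Join them by a path $P$ each of whose edges meets $K$, and by a path $P'$ that avoids $K$. Write $P+P'=\Sigma_1+\Sigma_2$ mod $2$, where $\Sigma_1$ is a sum of cycles of length at most $\ell$ that meet $K$, and $\Sigma_2$ is a sum of cycles that avoid $K$. The edge set $P+\Sigma_1=P'+\Sigma_2$ avoids $K$. So each of its edges lies on a short cycle meeting both $K$ and its complement, and is within $\ell$ of $\delta K$. Its vertices of odd degree are $y$ and $y'$, so it contains a path between them. This proves the claim.

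Let $D(K)$ be $C(K)$ together with the inner ends of $\delta K$. It is connected, so by \eqref{eq:sep} it is contained in or disjoint from any other member $K'$. If $D(K)\subseteq K'$, then the complement of $K'$ in the orbit is infinite, connected and contains no edge of $\delta K$, whence $K\subseteq K'$. If $D(K)\cap K'=\varnothing$, then the connected set $K'$ contains no edge of $\delta K$, so it is contained in $K$ or disjoint from it. Thus members are nested or disjoint.

Every outer end of $\delta K$ lies in some member $K'$, and then $K\subsetneq K'$ by the preceding paragraph. So the members containing a given point form an infinite chain. By (3), no edge of $G'$ leaves the union of this chain, which is therefore the whole orbit. This proves (2).

Finally, the inner ends of $\delta K$ lie in $K^\circ$ by (3). Let $K'$ be a maximal member properly contained in $K$. Since $D(K')$ meets $K'$, it is contained in $K$ and is disjoint from the other such maximal members. Hence $C(K')\subseteq K^\circ$. Given a path in $K$ between two points of $K^\circ$, we can replace each visit to such a $K'$ by a detour through $C(K')$. This proves (4).
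\end{proof}

The sets $K^\circ$ partition $X$. Each $K\in\sK$ has a \emph{parent} $K^+$, the least member properly containing it. By (3), each edge of $\delta K$ joins $K^\circ$ to $(K^+)^\circ$, and no square contains edges of both $\delta K$ and $\delta K'$ when $K\neq K'$.

\section{Borel linings in one color}\label{sec:one}

In this section we disregard all colors but one. The squares of $\sQ$ below are imposed on us, while those of $\sP$ may be used freely.

\begin{prop}\label{prop:one}
Let $L\geq2$. Suppose that $g_i$ has order at least $3L$ and that $g_p$ has infinite order modulo $\langle g_i\rangle$. Let $\sQ$ and $\sP$ be disjoint Borel families whose union is a family, and assume that:
\begin{enumerate}
\item[(a)] $\sP$ consists of $(i,p)$-squares and is $L$-dense along $g_i$;
\item[(b)] no vertices of two distinct squares of $\sQ$ differ by $ug_i+vg_p$ with $|u|\leq3L$ and $|v|\leq3$;
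\item[(c)] $\sQ$ is $i$-connecting.
\end{enumerate}
Then, for each of the two types, there is a Borel $\sP'\subseteq\sP$ such that $F_i(\sQ\cup\sP')$ has that type.
\end{prop}

\begin{proof}
Let $G'$ consist of $F_i(\sQ)$ and all edges of the squares of $\sP$. The only $i$-edges missing from $G'$ are those in squares of $\sQ$.

\smallskip
\emph{Step 1: bypassing the missing edges.}
Let $e=\{x,x+g_i\}$ be an edge of an $(i,j)$-square $Q\in\sQ$. The other $i$-edge of $Q$ is $e+\gamma$, where $\gamma=\pm g_j$. Write $(u,v)$ for $x+ug_i+vg_p$. We claim that the ends of $e$ are joined by a $G'$-path within the box $|u|\leq L$, $|v|\leq1$. By (b), no other square of $\sQ$ meets this box.

Suppose first that $\gamma=ug_i$ with $|u|\leq L$, so that $|u|\geq2$. If $u>0$, follow a $j$-edge of $Q$ from $(0,0)$ to $(u,0)$ and return along row $0$ to $(1,0)$. If $u<0$, go from $(1,0)$ to $(u+1,0)$ and continue along row $0$ to $(0,0)$.

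Otherwise $e$ is the only missing edge of row $0$ in the box. Rows $1$ and $-1$ lie in different $g_i$-orbits, so one of them, say row $v$, has no missing edge in the box. By (a), $G'$ has $p$-edges between rows $0$ and $v$ in a column $u_1\in(-L,0]$ and in a column $u_2\in[1,L]$. The path through $(0,0)$, $(u_1,0)$, $(u_1,v)$, $(u_2,v)$, $(u_2,0)$, $(1,0)$ proves the claim.

Let $B_Q$ consist of the vertices of $Q$ and of the bypasses of its two $i$-edges. It is $G'$-connected. By (c), every $j$-edge with $j\neq i$ can be translated a bounded number of steps along $g_i$ to an edge of $G'$. It follows that the ends of every edge of $G$ are joined by a $G'$-path of bounded length.

\smallskip
\emph{Step 2: the tiles.}
Since $g_p$ has infinite order modulo $\langle g_i\rangle$, there is $\Omega\subseteq\Gamma$ such that $\Omega+g_i=\Omega$ and $\Gamma$ is the disjoint union of $\Omega$ and $\Omega+g_p$. For $o\in X$ let
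\[
\sP_o=\{Q(x;i,p)\in\sP:x\in o+\Omega\}.
\]
By (a), the components of $F_i(\sP_o)$ on the orbit of $o$ are cycles with vertex sets of the form $\{y+ug_i+vg_p:1\leq u\leq w,\ v=0,1\}$, where $2\leq w\leq L$. Call these sets \emph{dominoes}. By (b), no domino meets two different sets $B_Q$.

For each $Q\in\sQ$ in this orbit that involves $i$, let the union of the dominoes meeting $B_Q$ be an $o$-tile. Let each remaining domino be an $o$-tile by itself. The tiles have even size and bounded diameter. They are $G'$-connected, since any edge of a domino's cycle that is missing from $G'$ has its bypass in the same tile. Moreover, no edge of $F_i(\sQ\cup\sP_o)$ joins two different $o$-tiles.

Apply Lemma~\ref{lem:pieces} to obtain $\sK$. Every $K\in\sK$ has even size, and hence so does every $K^\circ$.

\smallskip
\emph{Step 3: one cycle in each $K^\circ$.}
Let $\sP_0$ consist of the squares that, for some $K\in\sK$, belong to $\sP_{o(K)}$ and contain an edge of $\delta K$. We claim that $F=F_i(\sQ\cup\sP_0)$ has no edge in any $\delta K$. An edge $e\in\delta K$ joins different $o(K)$-tiles, so it is not in $F_i(\sQ\cup\sP_{o(K)})$. There are two possibilities.
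\begin{itemize}
\item The edge $e$ is an $i$-edge of a square of $\sP_{o(K)}$. This square is in $\sP_0$, so $e\notin F$.
\item The edge $e$ is a $p$-edge of a square of $\sP\setminus\sP_{o(K)}$. This square contains no edge of $\delta K'$ for $K'\neq K$. So it is not in $\sP_0$, and again $e\notin F$.
\end{itemize}

Thus each $K^\circ$ is a union of cycles of $F$. An edge of $G'$ joining two different cycles belongs to a square of $\sP$, and the two $F$-edges of that square lie on these two cycles. Since $K^\circ$ is $G'$-connected, we can choose such squares forming a spanning tree on the cycles in $K^\circ$. Toggling them merges these cycles into a single cycle $C_K$ with vertex set $K^\circ$. Doing this for all $K$ gives an even subgraph, as required for the first of the two types.

\smallskip
\emph{Step 4: joining the cycles.}
For each $K$ choose an edge of $\delta K$. It lies in a square $R_K\in\sP$ that has one edge on $C_K$ and one on $C_{K^+}$. The squares $R_K$ are distinct. Toggle all of them.

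Fix $K\in\sK$. The squares $R_{K'}$ with $K'\subsetneq K$ merge the cycles $C_{K'}$, $K'\subseteq K$, along a finite tree into one cycle with vertex set $K$. The square $R_K$ removes one edge of this cycle, and no other $R_{K'}$ meets $K$. So the resulting $2$-regular graph is connected on $K$. By Lemma~\ref{lem:pieces}(2), it is a lining.
\end{proof}

\section{Borel linings in two colors}\label{sec:two}

We now treat colors $1$ and $2$ together, without disturbing any other color.

\begin{prop}\label{prop:two}
There is an absolute constant $R$ with the following property. Let $\sQ$ be an $R$-separated Borel family that is $1$-connecting and $2$-connecting, and prescribe a type for each of the colors $1$ and $2$. Then $\sQ$ can be extended by $(1,2)$-squares to a Borel family $\sQ^*$ such that $F_1(\sQ^*)$ and $F_2(\sQ^*)$ have the prescribed types.
\end{prop}

The proof occupies this section. Write $x+(u,v)$ for $x+ug_1+vg_2$, and $\square(x)$ for $Q(x;1,2)$. We regard $1$-edges as horizontal and $2$-edges as vertical. All intervals are intervals of integers. Put $n=10^7$, $h=3n$ and $R=100h$.

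\subsection{Markers in general position}

\begin{lem}
There is a Borel set $Z\subseteq X$ such that:
\begin{enumerate}
\item[(Z1)] if $z\in Z$, $|u|,|v|\leq20h$, and $z+(u,v)$ is a point of $Z\setminus\{z\}$ or a vertex of a square of $\sQ$, then $|u|\geq5$ and $|v|\geq5$;
\item[(Z2)] every box $x+[0,h)^2$ contains two points of $Z$ whose difference has both coordinates odd.
\end{enumerate}
\end{lem}

\begin{proof}
Let $M$ be a Borel set that is maximal subject to containing no two distinct points whose difference is in $[-n,n]^2$. For each $y\in M$ we put two points $y+(s,s)$ into $Z$, where $s\in[0,n)$ is even for one and odd for the other. Then (Z2) follows from maximality.

A point that could violate (Z1) with one of these two lies in $y+[-61n,61n]^2$. This box meets at most one square of $\sQ$. It contains at most $2\cdot125^2$ chosen points, since these come from points of $M$ in $y+[-62n,62n]^2$. Each of these obstacles rules out at most $18$ values of $s$. As $18(2\cdot125^2+4)<n/2$, the choices can be made greedily along a Borel coloring, as in Lemma~\ref{lem:sparse}.
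\end{proof}

To each $z\in Z$ we attach a \emph{horizontal arm} and a \emph{vertical arm},
\[
H_z=z+[0,3h]\times[0,2],\qquad V_z=z+[0,2]\times[0,3h],
\]
and the \emph{corner square} $\square(z)$, which lies in both. By (Z1), distinct parallel arms are disjoint, no arm meets a square of $\sQ$, and the only corner square meeting $H_z$ or $V_z$ is $\square(z)$. Let $\sQ'$ be $\sQ$ together with all corner squares.

A horizontal arm has a \emph{first lane}, formed by its rows $0,1$, and a \emph{second lane}, formed by its rows $1,2$. The lanes of a vertical arm are defined in the same way from its columns. Corner squares lie in the first lanes.

\subsection{Parity corrections}

We say that $H_z$ and $V_w$ \emph{cross} if $w=z+(u,-v)$ with $3\leq u,v\leq3h-2$. Their intersection is then a $3\times3$ box, which we call a \emph{crossing}. We will use the fact that the standard Schreier graph of a free Borel action of $\Z^2$ has a Borel subgraph that is a one-ended spanning tree on each orbit \cite[Theorem 1.1(iii)]{BPZ}.

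\begin{lem}\label{lem:parity}
For every Borel set $\sO$ of arms there is a Borel set $\sJ$ of crossings such that the arms containing an odd number of members of $\sJ$ are exactly those in $\sO$.
\end{lem}

\begin{proof}
By (Z2), each $V_w$ crosses some $H_z$ with $z\in w+[-h-2,-2)\times[3,h+3)$. By using one such crossing for each vertical arm in $\sO$, and adding mod $2$, we reduce to the case $\sO=\{H_z:z\in O\}$ for a Borel set $O\subseteq Z$.

Take a Borel one-ended spanning tree for the action of $\langle g_1,g_2\rangle$. Let $J$ be the set of its edges whose removal cuts off a finite set with an odd number of points of $O$. The vertices of odd degree in $J$ are exactly the points of $O$.

Choose $\zeta(x)\in Z\cap(x+[0,h)^2)$ for each $x$ in a Borel way, with $\zeta(z)=z$ for $z\in Z$. If $\{x,x'\}\in J$, then $\zeta(x),\zeta(x')\in x+[-1,h]^2$. So $H_{\zeta(x)}$ and $H_{\zeta(x')}$ both cross $V_w$ for any
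\[
w\in Z\cap\big(x+[h+3,2h+3)\times[-h-3,-3)\big).
\]
Choose such a $w$ for each edge of $J$, and let $\sJ$ be the sum mod $2$ of all the resulting pairs of crossings. This sum is locally finite and has the required property.
\end{proof}

\subsection{Solving the two colors separately}

A \emph{slot} of $V_z$ is a box $z+[0,2]\times[t,t+1]\subseteq V_z$, with $t$ even, that meets no horizontal arm. It contains two $(1,2)$-squares, one in each lane. Let $\sP_1$ be the family of first-lane squares of all slots of vertical arms. Define the slots of horizontal arms, and the family $\sP_2$, by exchanging the coordinates.

We check that Proposition~\ref{prop:one} applies to $\sQ'$ and $\sP_1$, with $i=1$, $p=2$ and $L=6h$. The union $\sQ'\cup\sP_1$ is a family, because slots are disjoint from each other and from the squares of $\sQ'$. Condition (c) holds by assumption. Condition (b) follows from (Z1) and the $R$-separation of $\sQ$.

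For (a), fix $x$. By (Z2) there are $u_1\in[0,h)$ and $u_2\in[5h,6h)$ such that, for $u=u_1$ and for $u=u_2$, the set $Z$ contains a point $x+(u,-t)$ with $t\in[0,h)$ even. It is enough to show that one of the two boxes $x+[u,u+2]\times[0,1]$ meets no horizontal arm. If they met $H_y$ and $H_{y'}$ respectively, then
\[
y\in x+[-3h,h+1]\times[-2,1]\quad\text{and}\quad y'\in x+[2h,6h+1]\times[-2,1],
\]
contrary to (Z1).

We obtain a Borel $\sP_1'\subseteq\sP_1$ such that $F_1(\sQ'\cup\sP_1')$ has the type prescribed for color $1$. By symmetry, we obtain a Borel $\sP_2'\subseteq\sP_2$ such that $F_2(\sQ'\cup\sP_2')$ has the type prescribed for color $2$.

\subsection{Combining the two solutions}

Call a slot \emph{active} if it contains a square of $\sP_1'\cup\sP_2'$. Let $\sO$ be the set of arms with an odd number of active slots, and let $\sJ$ be given by Lemma~\ref{lem:parity}. The \emph{sites} of an arm are its active slots and its crossings in $\sJ$. Every arm has an even number of sites. Distinct sites are disjoint from each other and from all corner squares, and each site spans the full width of its arm.

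List the sites of each arm in order, starting from its corner square. Assign to them alternately the second lane and the first lane, beginning with the second. An active slot receives one lane, and a crossing receives one horizontal and one vertical lane. In either case, exactly one $(1,2)$-square in the site lies in the assigned lanes. Let $\sQ^*$ be $\sQ'$ together with these squares. It is a Borel family.

We show that $F^*=F_1(\sQ^*)$ has the same type as $F=F_1(\sQ'\cup\sP_1')$. The argument for color $2$ is symmetric. Call the horizontal arms and the active slots of vertical arms \emph{regions}. The regions are pairwise disjoint, and $F$ and $F^*$ agree on every edge that does not lie within a region. We claim that on each region, $F$ and $F^*$ both induce systems of paths with no cycles, and that these paths have the same pairs of ends.

An active slot of a vertical arm has three columns and two rows, and each of the two families has exactly one square meeting it. Whichever lane this square is in, one path joins the two left corners and another joins the two right corners.

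Now consider a horizontal arm. The only square of $\sQ'\cup\sP_1'$ meeting it is its corner square. So $F$ induces three paths on it:
\begin{itemize}
\item one joining the left ends of rows $0$ and $1$;
\item one joining the right ends of rows $0$ and $1$;
\item one joining the two ends of row $2$.
\end{itemize}
To obtain $F^*$ we add pairs of squares from left to right, each pair consisting of a square in the second lane followed by one in the first lane. Each pair preserves this pattern; see Figure~\ref{fig:arm}. Indeed, the first square of the pair turns the path arriving along row $2$ back into row $1$. That path then follows the old path between rows $1$ and $0$, and comes forward again along row $0$. The second square turns it back into row $1$, after which it meets the first square from the right and leaves along row $2$. To the right of the second square, a new path joins rows $0$ and $1$. No cycle is closed. This is the Temperley--Lieb relation $e_1e_2e_1=e_1$, and it proves the claim.

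\begin{figure}[h]
\begin{tikzpicture}[scale=0.55]
\foreach \s in {0,11}
 \foreach \u in {0,...,8}
  \foreach \v in {0,1,2}
   {\fill (\s+\u,\v) circle (0.08);}
\draw[thick] (0,0)--(0,1);
\draw[thick] (8,0)--(1,0)--(1,1)--(8,1);
\draw[thick] (0,2)--(8,2);
\draw[thick] (11,0)--(11,1);
\draw[thick] (11,2)--(15,2)--(15,1)--(12,1)--(12,0)--(17,0)--(17,1)--(16,1)--(16,2)--(19,2);
\draw[thick] (19,0)--(18,0)--(18,1)--(19,1);
\end{tikzpicture}
\caption{Color $1$ in a horizontal arm, before and after a pair of squares is added.}\label{fig:arm}
\end{figure}

By the claim, the components of $F^*$ are obtained from those of $F$ by replacing subpaths within regions by other paths with the same ends. So if $F$ is a lining, then so is $F^*$. Each region is a box in a square grid, which is bipartite, so the replacements preserve lengths mod $2$. Hence if $F$ is even, then so is $F^*$. This completes the proof of Proposition~\ref{prop:two}.

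\section{The construction of the decomposition}\label{sec:proof}

We now prove Theorem~\ref{thm:main2}. With $R$ from Proposition~\ref{prop:two} and $L(r)$ from Lemma~\ref{lem:sparse}, define
\[
r_0=R,\qquad r_{s+1}=3L(r_s)+3,\qquad N=r_{k^2+k}.
\]
These numbers depend only on $k$. Let $I$ be the set of $i$ for which $g_i$ has order at least $N$. Then $|I|=t$ and $1,2\in I$. Prescribe a lining for $m$ of the colors in $I$, and an even subgraph for the others.

We build a Borel family $\sQ$ in at most $k^2+k$ steps, starting with the empty family, which is $r_{k^2+k}$-separated. At each step the current family is $r_{s+1}$-separated for some $s$. We apply Lemma~\ref{lem:sparse} with $r=r_s$ and add some of the squares it provides, so that the new family is $r_s$-separated.

First, for each $i\in I$ and each $j\neq i$, we add all of a family of $(i,j)$-squares that is dense along $g_i$. From then on, $\sQ$ is $i$-connecting for every $i\in I$.

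Next we treat the colors $i\in I\setminus\{1,2\}$ one at a time. Since $\langle g_i\rangle$ contains no copy of $\Z^2$, there is $p\in\{1,2\}$ such that $g_p$ has infinite order modulo $\langle g_i\rangle$. Lemma~\ref{lem:sparse} gives a family $\sP$ of $(i,p)$-squares that is $L$-dense along $g_i$, where $L=L(r_s)$. The current family $\sQ$ is $(3L+3)$-separated and $g_i$ has order at least $3L$, so Proposition~\ref{prop:one} applies. We add the subfamily $\sP'$ that gives color $i$ its prescribed type. No square added later involves $i$, so this color does not change again.

The family is now $R$-separated, and Proposition~\ref{prop:two} extends it to a family $\sQ^*$ that also gives colors $1$ and $2$ their prescribed types. The graphs $F_i(\sQ^*)$, $i\in I$, are edge-disjoint. Of these, $m$ are Borel linings, and each of the other $t-m$ splits into two Borel perfect matchings. This proves Theorem~\ref{thm:main2}, and with it Theorem~\ref{thm:main1}. \qed

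\section{Limitations}\label{sec:lim}

A \emph{direction} of a lining is an orientation of its edges in which every vertex has one incoming and one outgoing edge. A single lining of the square grid can have a Borel direction \cite{CU}, but two complementary linings cannot both have one.

\begin{prop}
The standard Schreier graph on $F(2^{\Z^2})$ cannot be partitioned into two Borel linings that both have Borel directions.
\end{prop}

\begin{proof}
Let $F$ be a lining with a Borel direction. Since all degrees in $F$ are even, the unit squares of each orbit can be colored with $\Z/2\Z$ so that the color changes exactly across the edges of $F$. This coloring is unique up to a constant. The squares immediately to the left of two consecutive edges of $F$ have the same color, since we can pass from one to the other around the common vertex without crossing $F$. As $F$ is connected on the orbit, all such squares have the same color. Normalize it to be $0$, and let $f_F(x)$ be the color of the square with lower left corner $x$. The function $f_F$ is Borel.

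If two such linings $F$ and $F'$ partitioned the edges, then $f_F+f_{F'}$ would be a Borel proper $2$-coloring of $F(2^{\Z^2})$. But the Borel chromatic number is $3$ \cite{GJKS}.
\end{proof}

\begin{rem}
The assumption that the rank is at least $2$ cannot be dropped, because of a parity obstruction; see \cite{BHMW,ELP}. For $\Z$ with generators $\pm1,\pm2$, three edges join the positive integers to the rest. A Hamiltonian double ray uses an odd number of them, so there is no decomposition into two double rays.
\end{rem}

\begin{rem}
We have not been able to remove the condition on orders from Theorem~\ref{thm:main2}. Doing so would require solving a finite problem. Let $H$ be a connected $2r$-regular Cayley graph of a finite abelian group $T$, and generate $T\times\Z^2$ by the generators of $H$ and the standard generators of $\Z^2$. Any decomposition of this Cayley graph into $r+2$ Hamiltonian double rays, Borel or not, restricts to a partition of $H$ into $r+2$ forests of paths. The linear arboricity conjecture \cite{AEH} predicts that $r+1$ such forests suffice for every $2r$-regular graph. The known general bounds do not come within an additive constant of this (see \cite{CDGHMM}), and we know no proof of the bound $r+2$ for abelian Cayley graphs.
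\end{rem}

\end{document}
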